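\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Fano}{\mathsf{F}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Bs}{Bs}
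\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=0pt}

\begin{document}
\title{Birational cubic fourfolds of discriminant $36$\\ arising from elliptic scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In which discriminants is a very general special cubic fourfold birational to a different cubic? Two such discriminants are known, $20$ and $44$. We show that $36$ is a third. The birational map is the restriction of a Cremona transformation of $\bP^5$ attached to a six-nodal elliptic scroll of degree nine, and it sends the cubic to a non-isomorphic Fourier--Mukai partner. As an application, we obtain five new families of rational cubic fourfolds of codimension two.
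\end{abstract}

\tableofcontents

\section{Introduction}
\label{sect:intro}

Let $X\subseteq\bP^5$ be a smooth complex cubic fourfold, with K3 category
\[
\cA_X=\langle\cO_X,\cO_X(1),\cO_X(2)\rangle^\perp\subseteq\mathrm{D^b}(X).
\]
Two cubics are \emph{Fourier--Mukai partners} if their K3 categories are equivalent. Huybrechts conjectured that partners are birational. Counterexamples due to Baji are reported in \cite{JS26}, so the problem is now to find out which partners are birational.

The basic case is that of a very general member of a Hassett divisor $\cC_d$. Recall that $X$ lies in $\cC_d$ if the lattice $\Alg(X)=H^{2,2}(X)\cap H^4(X,\bZ)$ has a \emph{labelling} of discriminant $d$, that is, a saturated sublattice of rank two and discriminant $d$ containing the square $h^2$ of the hyperplane class \cite{Has00}. By \cite{FL25}, the first discriminants in which a very general cubic has a partner other than itself are $20$, $36$ and $44$. Fan and Lai \cite{FL23} treated $d=20$ by means of the Cremona transformation defined by a Veronese surface. Brooke and Marquand \cite{BM26} treated $d=44$ by means of an Enriques surface. They also proved that these are the only birational maps between non-isomorphic cubics that are resolved by blowing up one smooth surface on each side, and noted that $d=36$ therefore needs a new method. The other birational partners known to us, such as those of \cite{BFM24}, have algebraic lattices of rank at least three.

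What happens in discriminant $36$? Our first result gives the analogue of the main theorem of \cite{FL23}, with a singular surface in the role of the Veronese surface.

\begin{thm}
\label{thm:main}
A very general $X\in\cC_{36}$ contains an elliptic scroll $R$ of degree $9$ with six nodes. There is a Cremona transformation of $\bP^5$ attached to $R$ which maps $X$ birationally onto a smooth cubic $X'$ with $\cA_X\cong\cA_{X'}$ and $X\not\cong X'$.
\end{thm}

These cubics are irrational by \cite{Fay26}. A very general $X\in\cC_{36}$ has four partners $X_{-1}$, $X_0=X$, $X_1$, $X_2$, which come from four polarizations of one Fano variety of lines. The assignment $\sigma\colon X\mapsto X_2$ is a birational involution of $\cC_{36}$, which we define in terms of periods in Section~\ref{subsect:partners}.

\begin{thm}
\label{thm:sigma}
Let $X$ be any smooth cubic fourfold with a labelling of discriminant $36$ such that $\sigma(X)$ is a smooth cubic. Then $X$ is birational to $\sigma(X)$.
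\end{thm}

Thus the four partners fall into two birational pairs. We do not decide whether $X$ is also birational to $X_{\pm1}$, so Huybrechts' conjecture for very general members of $\cC_{36}$ is reduced to this one question but is not settled.

Does $\sigma$ produce new rational cubics? All members of $\cC_{14}$, $\cC_{26}$, $\cC_{38}$ and $\cC_{42}$ are rational \cite{BD85,RS19,RS23,KT19}. There are also countably many families of codimension two in $\cC_8$, $\cC_{18}$ and $\cC_{24}$ \cite{Has99,AHTV19,Has24}, and the three families in $\cC_{20}$ found in \cite{FL23}.

\begin{thm}[see Theorem~\ref{thm:rationalDetails}]
\label{thm:rational}
There are five divisors in $\cC_{36}$ which consist of rational cubic fourfolds and are contained in no $\cC_d$ with $d<30$, $d=38$ or $d=42$.
\end{thm}

The plan of finding a Cremona transformation that preserves the degree of the cubics through a surface is taken from \cite{FL23}. We do not resolve our transformation. Instead we write down a fivefold $Z\subseteq\bP^7$ whose general point gives three singular $3\times3$ matrices. Their kernels identify $Z$ birationally with one $\bP^5$, their cokernels identify it with another, and the hyperplane sections of $Z$ become cubics on both sides. The construction takes place in a space of extensions of vector bundles on an elliptic curve. Such spaces were studied by Feigin and Odesskii \cite{FO98}, and Polishchuk \cite{Pol22} obtained other Cremona transformations from them. We also use the idea of placing several Pl\"ucker polarizations on one hyperk\"ahler fourfold, as in \cite{BFM24}, and the description of minimal elliptic curves on Fano varieties of lines as cones \cite{NO21}. No computer calculation is involved.

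Section~\ref{sect:disc36} describes the partners in discriminant $36$ and gives a criterion for a family of cubics to dominate $\cC_{36}$. Section~\ref{sect:cremona} constructs the scroll and the Cremona transformation. Section~\ref{sect:involution} restricts the transformation to cubics and proves the three theorems. \emph{Very general} means outside a countable union of proper closed subsets, and $\bP(V)$ is the space of lines in $V$.

\section{Cubic fourfolds of discriminant 36}
\label{sect:disc36}

This section contains two results needed in Section~\ref{sect:involution}. The first lists the cubics with a given transcendental lattice $T(X)=\Alg(X)^\perp$. The second shows that a large enough family of cubics containing elliptic scrolls dominates $\cC_{36}$.

\subsection{The Fourier--Mukai partners}
\label{subsect:partners}

A labelling of discriminant $36$ is an orthogonal sum $K=\bZ h^2\oplus\bZ u$ with $u^2=12$, where $u$ is unique up to sign. Put $T_K=K^\perp$. The primitive cohomology of $X$ is the overlattice of $T_K\oplus\bZ u$ obtained by gluing $u/12$ to an element $\nu\in T_K^*/T_K$. Since $5^2\equiv1\pmod{24}$, we may glue $u/12$ to $5\nu$ instead. The result is an even lattice with the same signature and discriminant form, hence an isometric lattice \cite{Nik79}, and it inherits a Hodge structure from $T_K$.

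A smooth cubic is determined by its primitive cohomology \cite{Voi86}, and the periods of smooth cubics are exactly those without a labelling of discriminant $2$ or $6$ \cite{Laz10,Loo09}. When the new Hodge lattice comes from a smooth cubic, we call this cubic $\sigma(X)$. This defines a birational involution of $\cC_{36}$.

Let $\Fano(X)$ be the Fano variety of lines. By \cite{BD85}, the Abel--Jacobi map $\alpha\colon H^4(X,\bZ)\to H^2(\Fano(X),\bZ)$ is bijective, sends $h^2$ to the Pl\"ucker class $g$, and reverses the sign of the form on primitive classes. Put $\delta=\alpha(u)$, so that $g^2=6$ and $\delta^2=-12$. For $n\in\bZ$ define
\[
(g_0,\delta_0)=(g,\delta),\qquad (g_{n+1},\delta_{n+1})=(3g_n-2\delta_n,\ 3\delta_n-4g_n).
\]

\begin{prop}
\label{prop:partners}
Suppose that $\Alg(X)=K$.
\begin{enumerate}
\item Each $(\Fano(X),g_n)$ is the Pl\"ucker polarized Fano variety of a smooth cubic $X_n$ with $\Alg(X_n)\cong K$, and $\sigma(X_n)=X_{n+2}$.
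\item The cubics whose transcendental lattice is Hodge isometric to $T(X)$ are $X_{-1},X_0,X_1,X_2$. They are pairwise non-isomorphic.
\item If $X$ is very general in $\cC_{36}$, these four cubics are its Fourier--Mukai partners.
\end{enumerate}
\end{prop}

\begin{proof}
The lattice $\NS=\bZ g\oplus\bZ\delta$ has no class of square $-2$ or $-10$, so the ample cone of $\Fano(X)$ is the positive cone \cite{HT09}. Hence $g_n$ is a polarization. It has square $6$, and it has divisibility $2$ because $g_n\equiv g\pmod 2$. The Hodge classes orthogonal to $g_n$ are the multiples of $\delta_n$, which has square $-12$. Thus $g_n^\perp$ is, up to sign, the primitive cohomology of a smooth cubic $X_n$ of discriminant $36$. The Torelli theorem for polarized hyperk\"ahler fourfolds (see \cite{DM19}) identifies $(\Fano(X),g_n)$ with the Fano variety of $X_n$.

The map $\alpha$ identifies $T(X)^*/T(X)$ with the subgroup of $\NS^*/\NS$ generated by $g/3$ and $\delta/12$. The gluing element of $X_n$ is $\nu_n=\delta_n/12$, so
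\[
\nu_0=\delta/12,\qquad\nu_{\pm1}=\mp g/3+3\delta/12,\qquad\nu_2=5\delta/12.
\]
In particular $X_2=\sigma(X_0)$, and (1) follows.

A cubic with transcendental lattice $T(X)$ has discriminant $36$ and is determined by its gluing element up to sign. Conversely, it determines this element up to sign: as $T(X)$ has odd rank, its only Hodge isometries are $\pm1$. An element $ag/3+k\delta/12$ has square $-1/12$ modulo $\bZ$ exactly when $k^2-8a^2\equiv1\pmod{12}$. The solutions are $\pm\nu_{-1},\pm\nu_0,\pm\nu_1,\pm\nu_2$, which proves (2). Finally, partners have Hodge isometric transcendental lattices \cite{Huy17}, and a very general member of $\cC_{36}$ has exactly four partners by \cite[Theorem~1.1]{FL25}.
\end{proof}

\subsection{Elliptic scrolls and cones}

Let $\cN$ be the variety of triples $(Y,\Pi,y)$, where $Y\subseteq\bP^5$ is a smooth cubic and $\Pi$ is a $3$-space such that $Y\cap\Pi$ is a cone with vertex $y$. The flag $(y,\Pi)$ depends on $11$ parameters and imposes $10$ linear conditions. So $\cN$ is smooth and irreducible, and its points depend on $21$ moduli. For general $Y$ the cones form a smooth curve \cite{NO21}. We need this along a divisor.

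\begin{lemma}
\label{lemma:cones}
The projection from $\cN$ to the space of cubics is smooth of relative dimension one outside a subset of codimension two in $\cN$.
\end{lemma}

\begin{proof}
Take $y=[1:0:\dots:0]$ and $\Pi=\{x_4=x_5=0\}$, and write the equation of $Y$ as $f(x_1,x_2,x_3)+x_4Q_4+x_5Q_5$. The projection is smooth at this point if the products of linear forms with the partial derivatives of the equation span $\cO_{\Pi,y}/\mathfrak m_y^3$. As $Y$ is smooth at $y$, we may assume that $Q_5(y)=1$ and $Q_4|_\Pi=x_0\lambda+q$, where $\lambda$ and $q$ are forms in $x_1,x_2,x_3$.

The multiples of $Q_5$ map isomorphically onto $\cO_{\Pi,y}/\mathfrak m_y^2$. It therefore suffices that the quadrics $x_i\lambda$, $\partial_if$ and $q$ span $\mathfrak m_y^2/\mathfrak m_y^3$. Outside codimension three we may take $\lambda=x_3$. Outside codimension two, $\partial_1f$ and $\partial_2f$ are then independent modulo $x_3$. The binary quadrics $\partial_3f$ and $q$ modulo $x_3$ are arbitrary, so they both lie in the span of these two only in codimension two.
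\end{proof}

By an \emph{elliptic scroll} we mean the union of the lines parametrized by a smooth curve of genus one in the Grassmannian.

\begin{prop}
\label{prop:dominance}
Consider an irreducible family of pairs $R\subseteq X$, where $X$ is a smooth cubic and $R$ is an elliptic scroll with $h^2\cdot R=9$ and $R^2=39$. Suppose that the pairs depend on $20$ moduli and that $\Alg(X)$ has rank two for a very general pair. Then the cubics $X$ dominate $\cC_{36}$.
\end{prop}

\begin{proof}
The class $u=R-3h^2$ is orthogonal to $h^2$ and has square $12$. The lattice $\langle h^2,u\rangle$ is saturated, since $1$, $4$ and $9$ are not discriminants of labellings. Take a very general pair, and let $C\subseteq\Fano(X)$ be the curve of rulings. We have $g\cdot C=9$ and $\delta\cdot C=u\cdot R=12$, so $g_1\cdot C=3$. Hence $C$ is a plane cubic in the Pl\"ucker embedding of $\Fano(X_1)$. Its plane lies in the Grassmannian, which is cut out by quadrics. Since $X_1$ contains no plane, this is the plane of lines through a point in a $3$-space. So $C$ defines a point of $\cN$ over $X_1$.

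This construction extends holomorphically to all nearby pairs. The point of $\cN$ determines $(X,R)$ up to countably many choices, so we obtain a family in $\cN$ with $20$ moduli. By Lemma~\ref{lemma:cones}, the cubics $X_1$ in this family have at least $19$ moduli. The same then holds for the cubics $X$, and $\cC_{36}$ is irreducible of dimension $19$.
\end{proof}

\section{Cremona transformation defined by an elliptic scroll}
\label{sect:cremona}

The goal of this section is Theorem~\ref{thm:cremona}. We first study a space $\bP^8$ of extensions on an elliptic curve. We then cut out the scroll by a suitable $\bP^5$, and finally describe the cubics through it in a way that has a visible symmetry.

We use the following facts about an elliptic curve freely \cite{Ati57,Muk81}. Stable bundles of coprime rank and degree are determined by their rank and determinant. Tensor products of semistable bundles are semistable. A semistable bundle of slope $>0$, $>1$ or $>2$ has no $H^1$, is globally generated, or is very ample, respectively. The Fourier--Mukai transform is an equivalence and preserves stability. Tensor products with line bundles are written by juxtaposition.

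\subsection{Extensions on an elliptic curve}

Let $C$ be an elliptic curve and $J=\Pic^0(C)$, with origin $o$. Fix line bundles $A$ and $B$ of degrees $-3$ and $3$ such that $L=(AB)^{-1}$ is a general point of $J$. Let $\cE$ be the stable bundle of rank two with determinant $A^{-1}$. For $N\in J$, the spaces
\[
E_N=\Hom(N,\cE),\qquad F_N=\Hom(A,N),\qquad G_N=\Hom(N,B)
\]
are the fibers of stable bundles $E,F,G$ on $J$ of rank $3$ and degrees $-2,-1,-1$. Put
\[
U=\Hom(A,\cE)^*=\Ext^1(\cE,A)\cong\bC^9,\qquad\Theta=\det E^*\otimes\det F^*.
\]
A vector $x\in U$ defines a map $M(x)\colon F\to E^*$ by $\langle M_N(x)f,e\rangle=x(ef)$. Its determinant and adjugate are denoted by
\[
\theta(x)\in H^0(\Theta)\cong\bC^3,\qquad M^\sharp(x)\colon E^*\to F\Theta.
\]
If $0\to A\to\cV_x\to\cE\to0$ is the extension with class $x$, then $M_N(x)$ is a connecting map, and
\[
\ker M_N(x)=\Hom(\cV_x,N),\qquad\ker M_N(x)^T=\Hom(N,\cV_x).
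\]
So $\theta(x)=0$ exactly when $\cV_x$ is not semistable. The sequence $0\to N^3A\to E_N\otimes N\to\cE\to0$ shows that $M_N\colon U\to\Hom(F_N,E_N^*)$ is bijective when $N^3\not\cong\cO_C$, in particular for $N=L$.

Let $\cB\subseteq\bP(U)$ be the scheme $\theta=0$. Every $P\in\Pic^1(C)$ embeds in $\cE$ as a subbundle, uniquely up to a scalar. For such $P$, and for an effective divisor $D$ of degree at most $4$, put
\[
\Pi_P=\bP\big(\Hom(A,P)^\perp\big)\cong\bP^4,\qquad
\Pi^D=\bP\big(\Hom(A(D),\cE)^\perp\big)\cong\bP^{2\deg D-1},
\]
and define
\[
\Sigma=\bigcup_{a\in C}\Pi^a,\qquad\cR=\bigcup_P\Pi_P,\qquad\cR^\dagger=\bigcup_{\deg D=2}\Pi^D.
\]
The surface $\Sigma$ is a smooth nondegenerate scroll. Its points are pairs $(a,d)$, where $d$ is a linear form on the fiber $\cE_a$, and $M(x)$ has rank one at such points. The space $\Pi_P$ contains $C$ as a quintic curve, embedded by $(\cE/P)A^{-1}$, and $\Pi_P\cap\Pi^D$ is the secant line spanned by $D$ when $\deg D=2$. Two spaces $\Pi^D$ with $\deg D=2$ meet only inside $\Sigma$. It follows that $\cR$ and $\cR^\dagger$ are distinct irreducible fivefolds.

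\begin{lemma}
\label{lemma:base}
\begin{enumerate}
\item As a set, $\cB=\cR\cup\cR^\dagger$. If $x\notin\Sigma$, then $M^\sharp(x)\neq0$.
\item The map from the $\bP^4$-bundle $\coprod\Pi_P$ to $\cR$ is an isomorphism over $\cR\setminus\Sigma$. At a general point of $\Sigma$, the variety $\cR$ has two smooth branches, meeting transversally along $\Sigma$.
\item On $\cB\setminus\Sigma$ the differential $d\theta$ has rank at least $2$, and it has rank $3$ outside $\cR\cap\cR^\dagger$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A line subbundle of $\cV_x$ of positive degree injects into $\cE$. So it is some $P$ of degree one, and it exists exactly when $x\in\Pi_P$. A quotient line bundle of negative degree receives a nonzero map from $A$. So it is some $A(D)$ with $\deg D\leq2$, and $x\in\Pi^D$. Conversely, $x\in\Pi^D$ gives a nonzero map $\cV_x\to A(D)$. If $M^\sharp(x)=0$, then $\dim\Hom(\cV_x,N)\geq2$ for all $N$, so the Harder--Narasimhan quotient of $\cV_x$ with negative slopes has degree at most $-2$. Its kernel cannot be a line bundle. Hence this quotient is some $A(a)$, and $x\in\Sigma$.

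(2) For $P\neq P'$ the subsheaf $P\oplus P'\subseteq\cE$ has colength one. So $\Pi_P\cap\Pi_{P'}$ is one point $(a,d)$ of $\Sigma$, and $\ker d=P\oplus P'$. The same argument applies when $P'$ is infinitely near to $P$, with the nonsplit self-extension of $P$ in place of $P\oplus P'$. This proves the first claim. It also shows that a general point of $\Sigma$ has two preimages, at which the map is an immersion. The fiber product of the two branches is an open subset of $\Pic^1\times\Pic^1$. It is smooth of dimension $5+5-8$, so the branches are transversal.

(3) For general $N$ write $M_N^\sharp(x)=e_N\otimes f_N\neq0$. The rank of $d\theta$ at $x$ is the dimension of the span of the sections $e_Nf_N$ of $\cE A^{-1}$. These have a moving zero. Hence they span at least a pencil, and if they span only a pencil, they lie in a subsheaf of rank one.

Suppose that this happens. Then all $e_N$ factor through maps $s_N\colon N\to P$ to one subbundle $P$ of degree one. As $x$ kills every $s_NF_N$, we have $x\in\Pi_P$. If $x\notin\cR^\dagger$, the bundle $\cQ=\cV_x/P$ is stable of degree $-1$, and
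\begin{equation}
\label{eqn:fN}
f_N=q_N\varphi,
\end{equation}
where $\varphi\colon A\to\cQ$ is the inclusion and $q_N$ spans $\Hom(\cQ,N)$. The sections $s_Nq_N$ of $\cQ^*P$ have a moving zero and do not lie in a subsheaf of rank one, so they span $\Hom(\cQ,P)\cong\bC^3$. Composition with $\varphi$ is injective because $\Hom(\cE/P,P)=0$. Thus the $e_Nf_N$ span more than a pencil, a contradiction.
\end{proof}

Let $N_1,N_2,N_3\in J$ be distinct with $N_1N_2N_3\cong\cO_C$. Call $f=(f_j)\in\bigoplus F_{N_j}$ \emph{good} if the cokernel of $f\colon A\to\bigoplus N_j$ is isomorphic to $\cE$. In this case $f$ defines a point $x(f)\in\bP(U)$, which depends only on the three lines $\bC f_j$. We have
\[
\dv\theta(x(f))=N_1+N_2+N_3,\qquad\ker M_{N_j}(x(f))=\bC f_j.
\]
Every $x$ with $\dv\theta(x)=N_1+N_2+N_3$ has $\cV_x\cong\bigoplus N_j$, and so is of the form $x(f)$.

\begin{lemma}
\label{lemma:good}
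The good triples form a nonempty open set; in particular $\Theta\cong\cO_J(3o)$. If the $f_j$ are nonzero and have no common zero, for example if $f$ is good, then the map $\bigoplus G_{N_j}\to\Hom(A,B)$, $(g_j)\mapsto\sum g_jf_j$, is surjective.
\end{lemma}

\begin{proof}
If the $f_j$ have no common zero, $\coker f$ is a bundle with determinant $A^{-1}$. It is stable unless it has a nonzero map to some $P\in\Pic^1$, that is, unless $\sum s_jf_j=0$ with $s_j\in\Hom(N_j,P)$ not all zero. The pair $(P,[s])$ depends on three parameters. It imposes four conditions on $f$, or else forces some $f_j$ to vanish. So a general $f$ is good.

The cokernel of the multiplication map injects into $\Hom(B,\coker f)^*$. If this space is nonzero, then $\coker f$ has a quotient line bundle of degree at most zero. This must be one of the $N_j$, and then $f_j=0$.
\end{proof}

\subsection{Construction of the scroll}

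Let $\cH=F^*\otimes G^*$. We regard its elements either as bilinear forms or as maps $F\to G^*$. This bundle is semistable of degree $6$. Put $\Xi=\Hom(A,B)^*\cong\bC^6$. The rule $\xi_N(f,g)=\xi(gf)$ gives an injection $\Xi\to H^0(\cH)$, so
\[
H^0(\cH)=\Xi,\qquad H^1(\cH)=0.
\]

For a class $\kappa\in H^1(\cH\Theta^{-1})\cong\bC^{21}$, represented by a \v Cech cocycle $(\kappa_{\alpha\beta})$, let
\[
W=W_\kappa=\{(\theta,(\psi_\alpha)):\theta\in H^0(\Theta),\ \psi_\alpha-\psi_\beta=\theta\kappa_{\alpha\beta}\},
\]
where the $\psi_\alpha$ are local sections of $\cH$. There is an exact sequence
\[
0\to\Xi\to W\to H^0(\Theta)\to0.
\]
For $w=(\theta,\psi)\in W$, the form $\psi(N)\in\cH_N$ is well defined at every zero $N$ of $\theta$. For fixed $\theta\neq0$, restriction to $\dv\theta$ is a bijection from the pairs $(\kappa,w)$ with $w$ over $\theta$ to $H^0(\cH|_{\dv\theta})$, and $\kappa$ is the coboundary of $\psi|_{\dv\theta}$. With a suitable nonzero $1$-form on $J$, Serre duality reads
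\begin{equation}
\label{eqn:serre}
\langle\kappa,s\rangle=\sum_{\theta(N)=0}\Res_N\frac{\langle\psi,s\rangle}{\theta},\qquad s\in H^0(\cH^*\Theta).
\end{equation}

Consider the involution $N\mapsto\bar N=ABN^{-1}$ of $J$. Since $F_{\bar N}=G_N$ and $G_{\bar N}=F_N$, it lifts to $\cH$ by transposition, and the lift fixes $\Xi$ pointwise. Let $l$ be a section of $\cO_J(L)$ vanishing at the point $L$, and let $\Theta_2=\Theta(-L)$. The divisors of $\Theta_2$ are the orbits $N+\bar N$, so $\Theta_2$ is pulled back from the quotient $\bP^1$. For $N\neq\bar N$ we get an equivariant exact sequence
\begin{equation}
\label{eqn:transpose}
0\to\Xi\to\cH_N\oplus\cH_{\bar N}\to H^1(\cH\Theta_2^{-1})\to0.
\end{equation}
A pair $(\psi,\psi')$ has invariant image exactly when $\psi'=\psi^T$. The invariant part of the last term therefore has codimension $9$, and
\[
\cK=\{\kappa\in H^1(\cH\Theta^{-1}):l\kappa\text{ is invariant}\}
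\]
has dimension $12$. For $\kappa\in\cK$ and $(\theta,\psi)\in W$, we have
\begin{equation}
\label{eqn:symmetry}
\psi(\bar N)=\psi(N)^T\qquad\text{whenever }\dv\theta=L+N+\bar N\text{ is reduced.}
\end{equation}

For $x\in U$ consider the class
\[
b(x)=\kappa M^\sharp(x)\in H^1(E\otimes G^*)=\Hom(E,G)^*=\Hom(\cE,B)^*=E_L^*.
\]
The last identification sends $e\in E_L$ to the map $e\wedge(-)\colon\cE\to B$. Let $\cM$ be the cokernel of the natural inclusion $AL^{-1}\to F_L^*\otimes\cO_C$. It is globally generated of rank two and degree three, without trivial quotient, so it is stable and $H^0(\cM)=F_L^*$.

\begin{prop}
\label{prop:rho}
For $\kappa\in\cK$ there is a unique linear map $\rho\colon U\to F_L$ such that
\[
b(x)=M_L(x)\rho(x).
\]
Viewed as a map $F_L^*\otimes\cO_C\to\cE A^{-1}$, it factors through $\cM$. The resulting map $\cK\to\Hom(\cM,\cE A^{-1})$ is an isomorphism.
\end{prop}

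\begin{proof}
Let $x$ represent $x(f)$ for a good triple $f$, let $(\theta(x),\psi)\in W$, and write $\psi_j=\psi(N_j)$. The residue of $M^\sharp(x)/\theta(x)$ at $N_j$ is $e_j\otimes f_j$, where the maps $e_j\colon N_j\to\cE$ generate $\cE$. By \eqref{eqn:serre},
\begin{equation}
\label{eqn:b}
\langle b(x),\mu\rangle=\sum_j\psi_j(f_j,\mu e_j),\qquad\mu\in\Hom(\cE,B).
\end{equation}
The case $\kappa=0$, $\psi\in\Xi$ shows that $\sum\mu e_jf_j=0$. By Lemma~\ref{lemma:good} the solutions of $\sum g_jf_j=0$ form a space of dimension three, so they are exactly the triples $(\mu e_j)$. Hence
\begin{equation}
\label{eqn:criterion}
b(x)=0\iff\sum_j\psi_j(f_j,g_j)=0\ \text{ whenever }\ \sum_jg_jf_j=0.
\end{equation}

Now let $x$ be a general point of the irreducible cubic $\det M_L(x)=0$. By Lemma~\ref{lemma:good}, $x=x(f)$ with $(N_1,N_2,N_3)=(L,N,\bar N)$, where $f_2$ and $f_3$ have no common zero. Take $\mu=e_1\wedge(-)$. Then $\mu e_1=0$, so $(\mu e_2,\mu e_3)$ is a multiple of $(f_3,-f_2)$. By \eqref{eqn:symmetry}, the sum \eqref{eqn:b} vanishes. Thus $b(x)$ kills the kernel $\bC e_1$ of $M_L(x)^T$, and so lies in the image of $M_L(x)$. The cokernel of a generic square matrix is a torsion-free module over the ring of its determinantal hypersurface. Therefore $b=M_L\rho$ for a unique linear $\rho$.

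For $x=(a,d)\in\Sigma$ we have $b(x)=0$, so the section $\rho(x)\in F_L$ vanishes at $a$. This says that $\rho$ factors through $\cM$.

Both $\cK$ and $\Hom(\cM,\cE A^{-1})$ have dimension $12$, so it remains to prove injectivity. Suppose that $b=0$, and fix $(\theta,\psi)\in W$ with $\dv\theta$ reduced. By \eqref{eqn:criterion} and continuity, $\sum\psi_j(f_j,g_j)=\xi(f)(\sum g_jf_j)$ for a regular function $\xi(f)\in\Xi$, defined where the $f_j$ are nonzero without common zero. The complement of this set has codimension two, and $\xi(f)$ is homogeneous of degree zero. So $\xi(f)$ is constant. Then $\psi|_{\dv\theta}$ comes from $\Xi$, and $\kappa=0$.
\end{proof}

From now on $\kappa\in\cK$ is general. Put
\[
V=\ker\rho\subseteq U,\qquad R=\cR\cap\bP(V),\qquad R^\dagger=\cR^\dagger\cap\bP(V).
\]

\begin{lemma}
\label{lemma:general}
\begin{enumerate}
\item The scheme $\bP(V)\cap\Sigma$ consists of six reduced points $x_i=(a_i,d_i)$, which form a basis of $V$. They are general among the six-tuples with $\sum a_i\in|A^{-1}B|$. In particular any five of them are general, and monodromy permutes them by the full symmetric group.
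\item For $x\notin\Sigma$ the map $\cK\to F_L$, $\kappa\mapsto\rho(x)$, is surjective. Hence $\bP(V)$ is transversal to any fixed smooth locally closed subvariety of $\bP(U)\setminus\Sigma$.
\item The space $\bP(V)\cap\Pi^D$ is a plane for every $D$ of degree three. For $D$ of degree two it is a point, except for finitely many $D$, for which it is a line.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bundle $\cM^*\otimes\cE A^{-1}$ is globally generated. So the cokernel of $\rho\colon\cM\to\cE A^{-1}$ is the structure sheaf of a reduced divisor in $|A^{-1}B|$. Its projectivization is $\bP(V)\cap\Sigma$, and $V=H^0(\coker\rho)^*$ because $H^1(\cM)=0$. The six points determine $\rho$ up to a scalar. Finally, the ordered six-tuples in the statement form an irreducible variety of dimension $11=\dim\bP(\cK)$.

(2) Let $0\neq t\in H^0(\cM)$. By stability, $t$ has at most one zero, and those $[t]$ with a zero form a curve in $\bP^2$. The quotient of $\cM$ by the saturation of $t$ has degree at most three, so it has no $\Ext^1$ with $\cE A^{-1}$. Hence, as $\kappa$ varies, $\rho(t)$ ranges over $H^0(\cE A^{-1})$ if $t$ has no zero, and over $H^0(\cE A^{-1}(-a))$ if $t$ vanishes at $a$. So a point $x$ which kills $\rho(t)$ for all $\kappa$ lies in $\Sigma$. The transversality follows from Bertini's theorem.

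(3) For $k\leq3$, having $k$ zeros is a condition of codimension $k$ in $H^0(\cE A^{-1})$, and of codimension $k-1$ in its subspace $H^0(\cE A^{-1}(-a))$. So for general $\kappa$, finitely many $[\rho(t)]$ have two zeros and none has three. The corank of $\rho$ on the span of $\Pi^D$ is the dimension of the space of those $t$ for which $\rho(t)$ vanishes on $D$.
\end{proof}

By Lemmas~\ref{lemma:base} and~\ref{lemma:general}(2), $R$ and $R^\dagger$ have pure dimension two and meet in dimension at most one. Applying the transversality to a stratification of $\cB\setminus\Sigma$, we also see that Lemma~\ref{lemma:base}(3) remains true for the restriction of $\theta$ to $\bP(V)$.

\begin{prop}
\label{prop:scroll}
The surface $R\subseteq\bP(V)\cong\bP^5$ is an elliptic scroll of degree $9$. It is smooth except at the $x_i$, where it has two smooth branches whose tangent planes meet in a point. No ruling of $R$ lies in $R^\dagger$. As $C$, $L$ and $\kappa$ vary, $R$ depends on $13$ moduli.
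\end{prop}

\begin{proof}
The surface $R\setminus\Sigma$ is smooth by transversality. The space $\bP(V)$ is transversal to both branches of $\cR$ at $x_i$, because it contains three further general points of $\Sigma$. The two tangent planes meet in the tangent space of $\bP(V)\cap\Sigma$, which is a point.

Each $\bP(V)\cap\Pi_P$ has dimension at least one, and the general one is a line. A plane would meet the surface swept out by these lines along a line, and $R$ would be singular there. So all of them are lines. Let $Q$ be the bundle on $\Pic^1(C)$ whose fiber is $\Hom(A,P)^*$ at the subbundle $P\subseteq\cE$. Its dual is the tensor product of two Fourier--Mukai transforms, one of rank $4$ and degree $-1$ and one of rank $1$ and degree $-2$. So $Q$ is stable of degree $9$, and $U=H^0(Q)$. The rulings are the fibers of the kernel of the surjection $V\otimes\cO\to Q$, which gives $\deg R=9$.

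Up to translation, $A$ is determined by $C$. The scroll determines $C$, $Q$ and $V\subseteq H^0(Q)$, and the automorphisms of $(C,Q)$ act on $\bP(U)$ through a finite group. Since $V$ determines $L$ and $[\kappa]$, there are $1+1+11$ moduli.

Finally, fix $P$. The induced map $\bar\rho\colon\cM\to(\cE/P)A^{-1}$ ranges over a full $\Hom$ space, of dimension $7$. The ruling in $\Pi_P$ is the center of the projection of the quintic curve given by the net $\bar\rho(H^0(\cM))$. If the ruling lies in the secant variety $\Pi_P\cap\cR^\dagger$, then either it is a secant line or the projection is not birational. In the first case $\bar\rho$ has two zeros, a condition of codimension two. In the second case the net has one base point and maps $C$ two-to-one onto a conic. Such nets depend on one parameter. For each of them, $\bar\rho$ is determined by a map from $AL^{-1}$ to the syzygy bundle of the net, which is a sum of two line bundles of degree $-2$. These $\bar\rho$ form a set of dimension at most $3$. As $P$ moves in a curve, neither case occurs for general $\kappa$.
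\end{proof}

\subsection{The cubics through the scroll}

For $x\in V$ we have $b(x)=0$. Hence
\[
\kappa_{\alpha\beta}M^\sharp(x)=\chi_\alpha(x)-\chi_\beta(x)
\]
for local maps $\chi_\alpha(x)\colon E^*\to G^*$. These are unique because $H^0(E\otimes G^*)=0$, and so they are quadratic in $x$. We obtain a cubic map
\[
c\colon V\to W,\qquad c(x)=\big(\theta(x),(\chi_\alpha(x)M(x))\big).
\]
By construction, $c(x)=(\theta,\psi)$ satisfies
\begin{equation}
\label{eqn:kernel}
\ker M_N(x)\subseteq\ker\psi(N)\qquad\text{at every zero $N$ of $\theta$.}
\end{equation}
Evaluation $a\mapsto\mathrm{ev}_a$ embeds $C$ in $\bP(\Xi)$ as an elliptic normal sextic. We fix vectors in $V$ representing the points $x_i$ and denote them by the same letters.

\begin{lemma}
\label{lemma:c}
\begin{enumerate}
\item The map $c$ vanishes on $R$.
\item For $i\neq k$ there are nonzero constants $\lambda_{ik}$ such that
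\[
c(sx_i+tx_k)=st\,(s\lambda_{ik}\mathrm{ev}_{a_i}+t\lambda_{ki}\mathrm{ev}_{a_k}).
\]
\item At a general point of each component of $R^\dagger$, the map $c\colon\bP(V)\dashrightarrow\bP(W)$ is defined and is an immersion. In particular its base locus $\Bs(c)$ is the union of $R$ and a set of dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For general $x\in R$ we have $c(x)=\xi\in\Xi$, and $\xi$ kills every $G_Nf_N$ by \eqref{eqn:kernel}. The sections $f_N$ in \eqref{eqn:fN} have no common zero, since the $s_Nq_N$ generate $\cQ^*P$ and $\varphi$ is the inclusion of a subbundle. For general $N,N'$ the sections $f_N,f_{N'}$ have no common zero either, and $N'\neq\bar N$. Then $G_Nf_N\oplus G_{N'}f_{N'}=\Hom(A,B)$, so $\xi=0$.

(2) Put $x=x_i+x_k$. On the line in question $\theta$ vanishes and $M^\sharp=stM^\sharp(x)$. Hence $c=st\,\chi(x)(sM(x_i)+tM(x_k))$. The element $\chi(x)M(x_i)\in\Xi$ kills all sections vanishing at $a_i$, so it is a multiple of $\mathrm{ev}_{a_i}$. By monodromy, the $\lambda_{ik}$ are all zero or all nonzero.

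Suppose that they are zero. Let $F'\subseteq F$ be the line subbundle of sections vanishing at $a_i$ and $a_k$. The common kernel of the general forms $d_i,d_k$ in $\cE$ is stable of degree one. So $M_N(x)$ has rank two for every $N$, and $M^\sharp(x)$ identifies $\coker M(x)$ with $F'\Theta$. As $\chi_\alpha(x)M(x)=0$, each $\chi_\alpha(x)$ factors through $M^\sharp(x)$. Thus the restriction of $\kappa$ to $F'\Theta$ is a coboundary.

For $y\in\Pi^{a_i+a_k}$ the map $M^\sharp(y)$ takes values in $F'\Theta$, so $b(y)=0$. Then $\rho(y)\in\ker M_L(y)=F'_L$ for general $y$, hence $\rho(y)\in F'_L$ for all such $y$. Letting $k$ vary, we see that for $y\in\Pi^{a_i}$ the section $\rho(y)$ has six zeros, and so vanishes. This contradicts the finiteness of $\bP(V)\cap\Sigma$.

(3) If $x\in\Pi^D$ with $\deg D=2$, then \eqref{eqn:kernel} shows that $c(x)$ lies in the span of $D$ in $\Xi$. The pairs $(\kappa,x)$ with $x\in\cR^\dagger\setminus\Sigma$ and $\rho(x)=0$ form an irreducible variety by Lemma~\ref{lemma:general}(2). By (2), the point $c(x)$ is therefore defined and off $C$ at a general point of each component of $R^\dagger$. Secant lines of the sextic are disjoint off $C$, so $c(x)$ determines $D$. It then determines $x$ by Lemma~\ref{lemma:general}(3). So $c|_{R^\dagger}$ is generically an immersion. The normal directions are detected by $d\theta$, which has rank three.
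\end{proof}

For $t\in W^*$ let $X_t\subseteq\bP(V)$ be the cubic $t\circ c=0$. We call the subsystem given by $H^0(\Theta)^*\subseteq W^*$ the \emph{net}.

\begin{cor}
\label{cor:smooth}
A general member of the net is singular exactly at $x_1,\dots,x_6$, with singularities of type $A$. A general $X_t$ is smooth, and on it $R^2=39$.
\end{cor}

\begin{proof}
On $R\cup R^\dagger$ minus the $x_i$, the differential $d\theta$ has rank three outside a curve and rank at least two on that curve. So a general member of either system is smooth outside the $x_i$. By Lemma~\ref{lemma:c}(2), a general $X_t$ is also smooth at the $x_i$.

For general $N$, the quadratic term of $\det M_N$ at $x_i$ is the determinant of the induced map $\ker M_N(x_i)\to\coker M_N(x_i)$. Four further general points of $\Sigma$ span these $2\times2$ matrices, so this quadratic form has rank four on $V$. An isolated singularity of corank at most one has type $A$.

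On the normalization $\tilde R$ we have $h^2=9$, $hK=-9$ and $K^2=\chi_{\mathrm{top}}=0$. The normal bundle of $\tilde R\to X_t$ has $c_2=6h^2+3hK+K^2-\chi_{\mathrm{top}}=27$. Each of the six nodes adds $2$ to the self-intersection.
\end{proof}

We now describe the image of $c$ without mentioning $\cE$. For general $\theta\in H^0(\Theta)$, with zeros $N_1,N_2,N_3$, put
\[
Z_\theta=\{(\theta,\psi)\in W:\det\psi(N_j)=0\text{ for }j=1,2,3\}.
\]
Let $Z\subseteq\bP(W)$ be the closure of the union of these sets, for $\theta$ in a sufficiently small dense open set.

\begin{prop}
\label{prop:image}
The variety $Z$ is irreducible, and $c\colon\bP(V)\dashrightarrow Z$ is birational. The span of $Z$ is a hyperplane $\bP^7\subseteq\bP(W)$, which meets $C\subseteq\bP(\Xi)$ in $a_1+\dots+a_6$.
\end{prop}

\begin{proof}
For $\xi\in\Xi$, the section $\det\xi$ of $\det F^*\otimes\det G^*$ has invariant zero divisor. For a general point $\xi=\mathrm{ev}_p+\mathrm{ev}_q+\mathrm{ev}_r$ it vanishes exactly at $N=A(p+q+r)$ and at $\bar N$. So this line bundle is $\Theta_2$, and the forms $\det\xi_N$ make up a pencil of cubics on $\bP(\Xi)$. They vanish on the secant variety $\Sec(C)$. The secant variety of an elliptic normal sextic is a complete intersection of two cubics \cite{vBH04}, so it is cut out by this pencil.

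For $w=(\theta,\psi)$ with $\theta\neq0$ put
\[
\ell(w)=\sum_{\theta(N)=0}\Res_N\frac{l\det\psi}{\theta}.
\]
This function is regular outside $\Xi$, which has codimension three, and homogeneous of degree two. So it is a quadratic form. If $\dv\theta=L+N+\bar N$ is reduced, there is no pole at $L$. The residues at $N$ and $\bar N$ cancel by \eqref{eqn:symmetry}, because the $1$-form on $J$ is anti-invariant. Hence $\ell(w)=\theta(L)\ell_0(w)$ for a linear form $\ell_0$.

It follows that $Z_\theta$ is cut out in an affine space over $\Xi$ by
\[
\ell_0=\det\psi(N_1)=\det\psi(N_2)=0.
\]
At infinity the last two equations define $\Sec(C)$. Every hyperplane section of $\Sec(C)$ is irreducible and generically reduced, since the hyperplane meets all but finitely many secant lines in one reduced point. So if $\ell_0|_\Xi\neq0$, the homogenized equations define a complete intersection with an irreducible, generically reduced hyperplane section, and $Z_\theta$ is an irreducible threefold. If $\ell_0|_\Xi=0$, then $Z_\theta$ is empty or an irreducible fourfold for the same reason.

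Let $Z_\theta^\circ\subseteq Z_\theta$ be the open set where each $\psi(N_j)$ has rank two and the three kernels form a good triple $f$. For $w\in Z_\theta^\circ$, choose $x$ representing $x(f)$ with $\theta(x)=\theta$. Then $b(x)=0$ by \eqref{eqn:criterion}. Since $M_L(x)$ is invertible, $x\in V$. The difference $c(x)-w\in\Xi$ kills each $G_{N_j}f_j$, so it vanishes by Lemma~\ref{lemma:good}. Thus $w\mapsto x(f)$ inverts $c$ over $Z_\theta^\circ$.

Conversely, $c(x_1+x_2)$ has rank two at every point of $J$ by Lemma~\ref{lemma:c}(2). As $J$ is proper, $c(x)$ has rank two at the zeros of $\theta(x)$ for general $x\in V$. By \eqref{eqn:kernel}, $c(x)$ then lies in $Z^\circ_{\theta(x)}$, and $x$ is recovered from it. The map $\theta$ is dominant on $V$, so $Z_\theta^\circ$ is a nonempty threefold for general $\theta$. Hence $\ell_0|_\Xi\neq0$, and $c$ is birational onto $Z$.

The variety $Z$ lies in the hyperplane $\ell_0=0$. It spans this hyperplane, because it contains a hyperplane section of $\Sec(C)$ and dominates $\bP(H^0(\Theta))$. Finally, $\ell_0(\mathrm{ev}_{a_i})=0$ by Lemma~\ref{lemma:c}(2).
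\end{proof}

Replace $(A,B)$ by $(A',B')=(B^{-1},A^{-1})$, and identify the two copies of $J$ by $N\mapsto N^{-1}$. This exchanges $F$ and $G$ and matches the points $L$ and $L'$. It therefore identifies the two versions of $\cH$, $\Theta$, $\cK$ and $W$, with all bilinear forms transposed. Transposition does not change $Z$. Since $\cK$ is irreducible, we may take $\kappa$ general for both sets of data. Applying the whole construction to $(A',B')$ gives $V'$, $R'$ and $c'\colon V'\to W$, and Proposition~\ref{prop:image} yields the following.

\begin{thm}
\label{thm:cremona}
The map $\Phi=c'^{-1}\circ c\colon\bP(V)\dashrightarrow\bP(V')$ is a Cremona transformation. For general $t\in W^*$ it maps the smooth cubic $X_t\supseteq R$ birationally onto the smooth cubic $X'_t=\{t\circ c'=0\}\supseteq R'$. The nodes of $R$ and of $R'$ lie over the same points $a_1,\dots,a_6$ of $C$.\qed
\end{thm}

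\section{Birational involution in discriminant 36}
\label{sect:involution}

We prove the main theorems in this section. We first bound the loci contracted by $c$. This lets us compute the algebraic lattice of $X_t$ and compare $X_t$ with $X_t'$. The last part treats rational cubics.

\subsection{The loci contracted by the cubic map}

Let $\Ex(c)\subseteq\bP(V)$ be the closure of the set of points outside $\Bs(c)$ that are not isolated in their fiber of $c$.

\begin{prop}
\label{prop:contracted}
We have $\dim\Ex(c)\leq3$, and $c$ maps no threefold onto a curve.
\end{prop}

\begin{proof}
For $\theta\neq0$ let $\Psi_\theta\subseteq H^0(\cH|_{\dv\theta})$ be the $18$-dimensional space of elements whose coboundary lies in $\cK$. Suppose that
\begin{equation}
\label{eqn:numbering}
\dv\theta=N_1+N_2+N_3,\qquad N_1\neq N_2,\qquad N_3\neq L,\qquad N_3\neq\bar N_3.
\end{equation}
All but finitely many $[\theta]$ admit such a numbering. We claim that restriction is an isomorphism
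\begin{equation}
\label{eqn:free}
\Psi_\theta\cong\cH_{N_1}\oplus\cH_{N_2}.
\end{equation}
Indeed, by \eqref{eqn:serre} the coboundary of an element of the kernel is evaluation at $N_3$ against some $\psi_3\in\cH_{N_3}$. Its product with $l$ is a nonzero multiple of the image of $(\psi_3,0)$ in \eqref{eqn:transpose}, which is invariant only if $\psi_3=0$.

\medskip
\noindent\textbf{Step 1}: \emph{$\Ex(c)$ meets a general fiber of $[\theta]\colon\bP(V)\setminus\cB\to\bP^2$ in dimension at most one.}

Fix a general $\theta$, so that \eqref{eqn:free} holds for any two of its zeros. By \eqref{eqn:kernel}, a point $x(f)$ is alone in its fiber unless some $\psi_j=\psi(N_j)$ has rank at most one. Consider the tuples $(\psi,[f_1],[f_2],[f_3])$ with $\psi\in\Psi_\theta$, $\psi_jf_j=0$ and some $\psi_j$ of rank at most one. Since $\dim\cK=12$, it suffices to show that they form a set of dimension at most $13$.

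If all $\psi_j$ vanish, the dimension is $6$. If exactly one vanishes, it is at most $8+4$. If none vanishes and at least two have rank one, it is at most $10+3$. Suppose that only $\psi_1$ has rank one. Write $\psi_3=\gamma_1\psi_1+\gamma_2\psi_2$, where $\gamma_1,\gamma_2$ are linear isomorphisms. The function $\det\psi_3$ does not vanish on the whole $13$-dimensional variety $\{\operatorname{rank}\psi_1\leq1\}\times\{\det\psi_2=0\}$, since the determinantal hypersurface is not invariant under a nonzero translation. So the dimension is at most $12+1$.

\medskip
\noindent\textbf{Step 2}: \emph{$\Ex(c)$ contains no threefold $\Omega$ on which $[\theta]$ is constant.}

A general member of the net meets such an $\Omega$ in a surface contained in $R\cup R^\dagger$. By Lemma~\ref{lemma:c}(3), this surface is $R$. It occurs with multiplicity one, as $d\theta$ has rank three at a general point of $R$. So $\Omega$ is a nondegenerate threefold of degree three in $\bP^5$. It has minimal degree and is Cohen--Macaulay. Then the Cartier divisor $R$ is Cohen--Macaulay, which is false at its nodes.

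Steps 1 and 2 show that $\dim\Ex(c)\leq3$.

\medskip
\noindent\textbf{Step 3}: \emph{No threefold $\Omega$ maps onto a curve.}

By Step 2, $[\theta]$ is not constant on this curve. Let $w=(\theta,\psi)$ be a general point of it, numbered as in \eqref{eqn:numbering}, and let $\Lambda\subseteq\Omega$ be an irreducible surface over $w$. By \eqref{eqn:free}, the pairs $([\theta],\psi)$ such that $\psi(N_1)$ and $\psi(N_2)$ both have rank at most one depend on at most $2+10$ parameters. Only finitely many of them belong to our general $\kappa$. So $\psi(N)$ has rank two at some zero $N$ of $\theta$. If $f$ spans its kernel, then $\Lambda\subseteq\Pi^{\dv f}$ by \eqref{eqn:kernel}. By Lemma~\ref{lemma:general}(3), $\Lambda$ is a plane.

On $\Lambda$ the map $c$ is a cubic form times $w$. So the scheme $\Gamma=\Lambda\cap\cB$ is a plane cubic curve supported in $\Bs(c)$. As $\Lambda$ moves, the fixed part of $\Gamma$ is supported on at most one line $m$. The moving components lie in $R$. They are rulings, since any other moving curve on a ruled surface of degree $9$ has degree at least $9/2$.

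A general ruling meets no other ruling, so $\Gamma$ contains at most one moving ruling. This has multiplicity one, because the tangent plane of $R$ is not constant along a ruling. In that case $\Gamma$ also contains $m$, and all rulings meet $m$. This is impossible, since $R$ is not a cone and no line dominates $C$. Hence $\Gamma=3m$, and the tangent space of $\cB\cap\bP(V)$ at a point of $m$ contains all the planes $\Lambda$. By Lemma~\ref{lemma:base}(3), $m$ is a ruling of $R$ contained in $R^\dagger$. This contradicts Proposition~\ref{prop:scroll}.
\end{proof}

\subsection{Comparing the two cubics}

We use the following consequence of Brylinski's theorem that the Radon transform is an equivalence on perverse sheaves modulo constant ones \cite{Bry86}, \cite[Chapter~IV]{KW01}. If $\mathcal I$ is a simple perverse sheaf on a projective space, then the local system $H^{-1}(H,\mathcal I|_H)$ on the set of general hyperplanes $H$ has at most one nontrivial irreducible constituent, counted with multiplicity.

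\begin{prop}
\label{prop:hodge}
For very general $t$, the lattices $\Alg(X_t)$ and $\Alg(X'_t)$ have rank two, and $T(X_t)$ is Hodge isometric to $T(X'_t)$.
\end{prop}

\begin{proof}
Let $p\colon\tilde\bP\to\bP(V)$ be a smooth resolution of $c$ that is an isomorphism outside $\Bs(c)$. Let $\phi$ be the induced morphism to the normalization of $Z$. For general $t$ let $Y_t\subseteq\tilde\bP$ be the preimage of the hyperplane $t=0$. It is smooth, and $p\colon Y_t\to X_t$ is birational. The decomposition theorem \cite{BBD82} for $\phi$ gives a splitting of local systems
\[
H^4(Y_t,\bQ)=H^{\mathrm I}_t\oplus H^{\mathrm{II}}_t.
\]
The first summand comes from the intersection complex of $Z$, and so has at most one nontrivial constituent. The second consists of classes supported on the exceptional locus of $\phi$.

The classes in $p_*H_t^{\mathrm{II}}$ are supported on $\Bs(c)\cup(X_t\cap\Ex(c))$, which has dimension two. Let $\Omega$ be a three-dimensional component of $\Ex(c)$. By Proposition~\ref{prop:contracted}, $c(\Omega)$ is a point or a surface. So $(X_t\cap\Omega)\setminus\Bs(c)$ is empty or, by Bertini's theorem, irreducible. The class of its closure is then a combination of $h^2$ and $R$. Therefore $p_*H_t^{\mathrm{II}}\subseteq\langle h^2,R\rangle_\bQ$.

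The total space of the family $Y_t$ is a projective bundle over $\tilde\bP$. By the global invariant cycle theorem \cite{Del71}, an invariant class on $X_t$ comes from $\tilde\bP$. As $H^4(\bP(V)\setminus\Bs(c),\bQ)=\bQ h^2$, such a class also lies in $\langle h^2,R\rangle_\bQ$. Thus the semisimple local system $\langle h^2,R\rangle^\perp_\bQ$ is a quotient of $H^{\mathrm I}$ without invariants, and so it is irreducible. It has a nonzero $(3,1)$-part, so it contains no Hodge class for very general $t$. This proves the first claim for $X_t$, and by symmetry for $X'_t$.

Now choose $\tilde\bP$ so that it also has a morphism $p'$ to $\bP(V')$. Since $c$ contracts no divisor, $p$ still maps the exceptional locus of $\phi$ to a set of dimension at most three. So $p_*H^{\mathrm{II}}_t$ consists of algebraic classes, and $p^*T(X_t)$ is orthogonal to $H_t^{\mathrm{II}}$. The same holds for $p'^*T(X_t')$. The orthogonal complement of $H^{\mathrm{II}}$ is dual to $H^{\mathrm I}$, so these two nontrivial irreducible local systems coincide over $\bQ$. Both lattices are saturated in $H^4(Y_t,\bZ)$ modulo torsion, because $p_*p^*$ and $p'_*p'^*$ are the identity. Hence they are equal.
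\end{proof}

\begin{prop}
\label{prop:different}
For general $t$, the cubics $X_t$ and $X'_t$ are not isomorphic.
\end{prop}

\begin{proof}
Suppose otherwise. Then the rational maps $t\mapsto[X_t]$ and $t\mapsto[X_t']$ to the GIT quotient agree. Cubic fourfolds with only simple singularities are stable \cite[Theorem~1.1]{Laz09}. By Corollary~\ref{cor:smooth}, $X_t$ and $X_t'$ are therefore projectively equivalent for a general $t$ in the net.

Each $M(x_i)$ has rank one, so
\[
\theta\Big(\sum y_ix_i\Big)=\sum_{|I|=3}\theta_I\prod_{i\in I}y_i,\qquad\theta_I\in H^0(\Theta).
\]
Here $\theta_I(N)$ is the product of the determinant of the forms $(d_i)_{i\in I}$ on $E_N$ and the determinant of the forms $(\mathrm{ev}_{a_i})_{i\in I}$ on $F_N$. The second factor vanishes exactly at $N_I=A(\sum_{i\in I}a_i)$. These twenty points are distinct. The first factor vanishes at none of them, because the $d_i$ are general and no element of $E_N$ has two zeros. So for triples $I,I'$,
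\begin{equation}
\label{eqn:zeros}
\theta_I(N_{I'})=0\iff I'=I.
\end{equation}
For the second cubic, the point $N_I$ is replaced by $B(-\sum_{i\in I}a_i)=N_{I^c}$, where $I^c$ is the complement of $I$. Here we use the last assertion of Theorem~\ref{thm:cremona}. Hence
\begin{equation}
\label{eqn:zeros'}
\theta'_I(N_{I'})=0\iff I'=I^c.
\end{equation}
In particular the $\theta_I$ are pairwise non-proportional, and so are the $\theta'_I$.

A projective equivalence matches the six singular points. So there is a permutation $\pi$ such that, for a dense set of $t$ in the net, $t(\theta'_{\pi I})=t(\theta_I)\prod_{i\in I}z_i$ with nonzero scalars $z_i$ depending on $t$. Eliminating these gives the identity
\[
\theta_{123}\,\theta_{145}\,\theta'_{\pi(124)}\,\theta'_{\pi(135)}
=\theta_{124}\,\theta_{135}\,\theta'_{\pi(123)}\,\theta'_{\pi(145)}
\]
in the symmetric algebra of $H^0(\Theta)$. Thus $\theta_{123}$ is proportional to $\theta'_{\pi(123)}$ or to $\theta'_{\pi(145)}$. The same holds with $6$ in place of $5$, so the first alternative holds. By symmetry, $\theta_I$ is proportional to $\theta'_{\pi I}$ for every $I$. Then \eqref{eqn:zeros} and \eqref{eqn:zeros'} give $\pi I=I^c$ for every $I$. This fails for a triple containing $1$ and $\pi(1)$.
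\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:scroll} and~\ref{prop:image}, the pairs $(X_t,R)$ depend on $13+7$ moduli. Corollary~\ref{cor:smooth} and Proposition~\ref{prop:hodge} verify the other hypotheses of Proposition~\ref{prop:dominance}. So a very general $X\in\cC_{36}$ is of the form $X_t$ for very general data. By Theorem~\ref{thm:cremona}, $\Phi$ maps it birationally onto $X'=X'_t$. This cubic is a Fourier--Mukai partner of $X$ by Propositions~\ref{prop:hodge} and~\ref{prop:partners}, and $X'\not\cong X$ by Proposition~\ref{prop:different}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
The moduli space of pairs $(X,u)$ is irreducible \cite{Has00}. Indeed, $T_K$ has a hyperbolic plane as a summand, and $-1$ on this summand exchanges the two components of the period domain while acting trivially on the discriminant group. Birational equivalence is preserved under specialization in smooth projective families \cite[Theorem~1]{KT19}. So for each $n$, the pairs for which $X$ is birational to $X_n$ form a countable union of closed subsets of the open set on which both cubics are smooth.

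By Theorem~\ref{thm:main} and Proposition~\ref{prop:partners}, this union is the whole open set for some $n\in\{-1,1,2\}$. If $n=2$, we are done. Replacing $u$ by $-u$ exchanges $X_1$ and $X_{-1}$. So if $n=\pm1$, a very general $X$ is birational to both of them. Then $X_{-1}$ is birational to $X_1=\sigma(X_{-1})$. As $X_{-1}$ is very general in $\cC_{36}$, the conclusion holds for $n=2$ in this case too.
\end{proof}

\subsection{Action on the rational cubic fourfolds}

For $d=6n+2k$ with $k\in\{0,1\}$, let $\mathsf M(\beta,d)$ be the lattice with basis $h^2,u,s$ and Gram matrix
\[
\begin{pmatrix}3&0&k\\0&12&\beta\\k&\beta&2n+k\end{pmatrix}.
\]
Its determinant is $12d-3\beta^2$. For coprime $y,z$, the labelling $\langle h^2,yu+zs\rangle$ has discriminant
\begin{equation}
\label{eqn:form}
36y^2+6\beta yz+dz^2.
\end{equation}
Write the cohomology lattice of a cubic as the sum of $E_8^{\oplus2}$, two hyperbolic planes with bases $e_i,f_i$, and $\bZ^3\ni h^2=(1,1,1)$. Then $u=e_1+6f_1$ and $s=\beta f_1+e_2+nf_2+(0,0,k)$ define a saturated embedding of $\mathsf M(\beta,d)$. When \eqref{eqn:form} represents neither $2$ nor $6$, the description of the periods of smooth cubics gives a divisor $\mathcal D(\beta,d)\subseteq\cC_{36}$ whose very general member has algebraic lattice $\mathsf M(\beta,d)$.

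\begin{lemma}
\label{lemma:action}
For $d\geq20$, the involution $\sigma$ exchanges the cubics with algebraic lattice $\mathsf M(1,d)$ and those with algebraic lattice $\mathsf M(5,d+6)$.
\end{lemma}

\begin{proof}
Neither form represents $2$ or $6$. Suppose that $\Alg(X)=\mathsf M(\beta,d)$, and write $s=kh^2/3+\beta u/12+v$. Then $v$ generates the Hodge classes in $T_K^*$, and $d=\beta^2/4+3v^2$. The involution does not change $T_K$ or $v$, and it replaces $\nu$ by $5\nu$. So the new algebraic lattice is generated over $K$ by a class $\pm kh^2/3+\beta'u/12+v$, where $\beta'\equiv5\beta\pmod{12}$. This exchanges $\beta=1$ and $\beta=5$, and the corresponding values of $d$ differ by $(25-1)/4=6$.
\end{proof}

\begin{thm}
\label{thm:rationalDetails}
All smooth cubics in the five divisors
\[
\mathcal D(1,30),\quad\mathcal D(1,32),\quad\mathcal D(1,36),\quad\mathcal D(5,44),\quad\mathcal D(5,48)
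\]
of $\cC_{36}$ are rational. None of these divisors is contained in $\cC_d$ for $d<30$, $d=38$ or $d=42$.
\end{thm}

\begin{proof}
In each case the form \eqref{eqn:form} is reduced up to the order of the variables. So its three smallest primitive values are taken at $(1,0)$, $(0,1)$ and $(1,-1)$. Together with Lemma~\ref{lemma:action}, this gives the following table.
\[
\begin{array}{c|c|c|c}
\text{divisor}&\text{determinant}&\text{smallest discriminants}&\text{image under }\sigma\\\hline
\mathcal D(1,30)&357&30,\ 36,\ 60&\mathcal D(5,36)\subseteq\cC_{42}\\
\mathcal D(1,32)&381&32,\ 36,\ 62&\mathcal D(5,38)\subseteq\cC_{38}\\
\mathcal D(1,36)&429&36,\ 36,\ 66&\mathcal D(5,42)\subseteq\cC_{42}\\
\mathcal D(5,44)&453&36,\ 44,\ 50&\mathcal D(1,38)\subseteq\cC_{38}\\
\mathcal D(5,48)&501&36,\ 48,\ 54&\mathcal D(1,42)\subseteq\cC_{42}
\end{array}
\]
In the first row, the discriminant $42$ is the value $36-30+36$. The third column proves the second assertion. All members of $\cC_{38}$ and $\cC_{42}$ are rational \cite{RS19,RS23}. By Theorem~\ref{thm:sigma}, so is a very general member of each of the five divisors. By \cite[Theorem~1]{KT19}, so is every smooth member.
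\end{proof}

The same argument, applied to $\mathcal D(5,26)\subseteq\cC_{26}$, shows that the cubics in $\mathcal D(1,20)$ are rational. This is the family of determinant $237$ in $\cC_{20}\cap\cC_{62}$, which Fan and Lai reached from $\cC_{38}$ with the Veronese transformation.

\begin{thebibliography}{AHTV19}
\small
\setlength{\itemsep}{0pt}

\bibitem[AHTV19]{AHTV19} N.~Addington, B.~Hassett, Y.~Tschinkel and A.~V\'arilly-Alvarado, \emph{Cubic fourfolds fibered in sextic del Pezzo surfaces}, Amer. J. Math. 141 (2019).

\bibitem[Ati57]{Ati57} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957).

\bibitem[BBD82]{BBD82} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BD85]{BD85} A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris 301 (1985).

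\bibitem[BFM24]{BFM24} C.~Brooke, S.~Frei and L.~Marquand, \emph{Cubic fourfolds with birational Fano varieties of lines}, arXiv:2410.22259.

\bibitem[BM26]{BM26} C.~Brooke and L.~Marquand, \emph{Birational cubic fourfolds via an Enriques Cremona transformation}, arXiv:2609.10353.

\bibitem[Bry86]{Bry86} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986).

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[DM19]{DM19} O.~Debarre and E.~Macr\`i, \emph{On the period map for polarized hyperk\"ahler fourfolds}, Int. Math. Res. Not. (2019).

\bibitem[Fay26]{Fay26} A.~Fay, \emph{Hasse obstructions to rationality for special fourfolds}, arXiv:2609.06759.

\bibitem[FL23]{FL23} Y.-W.~Fan and K.-W.~Lai, \emph{New rational cubic fourfolds arising from Cremona transformations}, Algebr. Geom. 10 (2023), 432--460.

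\bibitem[FL25]{FL25} Y.-W.~Fan and K.-W.~Lai, \emph{Fourier--Mukai numbers of K3 categories of very general special cubic fourfolds}, arXiv:2307.14486.

\bibitem[FO98]{FO98} B.~Feigin and A.~Odesskii, \emph{Vector bundles on an elliptic curve and Sklyanin algebras}, Amer. Math. Soc. Transl. Ser.~2, vol.~185 (1998).

\bibitem[Has99]{Has99} B.~Hassett, \emph{Some rational cubic fourfolds}, J. Algebraic Geom. 8 (1999).

\bibitem[Has00]{Has00} B.~Hassett, \emph{Special cubic fourfolds}, Compositio Math. 120 (2000), 1--23.

\bibitem[Has24]{Has24} B.~Hassett, \emph{Cubic fourfolds of discriminant 24 and rationality}, preprint (2024).

\bibitem[HT09]{HT09} B.~Hassett and Y.~Tschinkel, \emph{Moving and ample cones of holomorphic symplectic fourfolds}, Geom. Funct. Anal. 19 (2009).

\bibitem[Huy17]{Huy17} D.~Huybrechts, \emph{The K3 category of a cubic fourfold}, Compos. Math. 153 (2017), 586--620.

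\bibitem[JS26]{JS26} \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem[KT19]{KT19} M.~Kontsevich and Y.~Tschinkel, \emph{Specialization of birational types}, Invent. Math. 217 (2019).

\bibitem[KW01]{KW01} R.~Kiehl and R.~Weissauer, \emph{Weil conjectures, perverse sheaves and $l$-adic Fourier transform}, Springer, 2001.

\bibitem[Laz09]{Laz09} R.~Laza, \emph{The moduli space of cubic fourfolds}, J. Algebraic Geom. 18 (2009).

\bibitem[Laz10]{Laz10} R.~Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. 172 (2010), 673--711.

\bibitem[Loo09]{Loo09} E.~Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. 177 (2009).

\bibitem[Muk81]{Muk81} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem[Nik79]{Nik79} V.~V.~Nikulin, \emph{Integer symmetric bilinear forms and some of their geometric applications}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 111--177.

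\bibitem[NO21]{NO21} D.~Nesterov and G.~Oberdieck, \emph{Elliptic curves in hyper-K\"ahler varieties}, arXiv:1906.05817.

\bibitem[Pol22]{Pol22} A.~Polishchuk, \emph{Feigin--Odesskii brackets, syzygies, and Cremona transformations}, arXiv:2204.09152.

\bibitem[RS19]{RS19} F.~Russo and G.~Staglian\`o, \emph{Congruences of 5-secant conics and the rationality of some admissible cubic fourfolds}, Duke Math. J. 168 (2019).

\bibitem[RS23]{RS23} F.~Russo and G.~Staglian\`o, \emph{Trisecant flops, their associated K3 surfaces and the rationality of some Fano fourfolds}, arXiv:1909.01263.

\bibitem[vBH04]{vBH04} H.-C.~Graf von Bothmer and K.~Hulek, \emph{Geometric syzygies of elliptic normal curves and their secant varieties}, Manuscripta Math. 113 (2004).

\bibitem[Voi86]{Voi86} C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\bP^5$}, Invent. Math. 86 (1986), 577--601.

\end{thebibliography}
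\end{document}
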